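\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,paralist,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Conjecture}
\DeclareMathOperator{\val}{val}
\newcommand{\In}{\mathit{in}}
\newcommand{\Out}{\mathit{out}}

\begin{document}
\title{Long Cycles in 3-Connected Graphs of Bounded Degree\\ (The Jackson--Wormald Conjecture for $d\geq 11$)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jackson and Wormald conjectured in 1993 that every $3$-connected graph with $n$ vertices and maximum degree $d\geq 4$ has a cycle of length $\Omega(n^{\log_{d-1}2})$, and showed that no larger exponent is possible. To our knowledge, the conjecture has so far been confirmed only for $d\geq 425$.

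We prove the conjecture for every $d\geq 11$. The proof resembles the rooted path replacement scheme by which Schmidt constructs Mondshein sequences, but works with weighted paths instead of ear decompositions. In particular, we show how to
\begin{itemize}
\item[--] find a cycle through many prescribed vertices of degree three,
\item[--] find a cycle of length at least $\frac34 n^{\log_{d-1}2}$ for $d\geq 11$,
\item[--] find a cycle of length at least $\frac34 n^{0.301}$ in the seven cases $4\leq d\leq 10$ that remain open, where the best published exponent is $1/6$,
\item[--] determine the shortness exponent of $3$-connected $d$-regular graphs for odd $d\geq 11$.
\end{itemize}
\end{abstract}

\section{Introduction}
A large $3$-connected graph need not contain a long cycle, as $K_{3,n-3}$ shows. This changes if the graph is planar or has bounded degree. In the planar case, Chen and Yu~\cite{ChenYu} proved the optimal bound $\Omega(n^{\log_3 2})$. For cubic graphs, Bondy and Simonovits~\cite{BondySimonovits} conjectured a polynomial bound. This was established by Jackson~\cite{Jackson} and later improved to $\Omega(n^{0.753})$~\cite{Bilinski} and $\Omega(n^{0.8})$~\cite{LiuYuZhang}.

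For every $d\geq 4$, Jackson and Wormald constructed $3$-connected graphs of maximum degree $d$ whose cycles have length $O(n^{\log_{d-1}2})$. They conjectured that these graphs are extremal.

\begin{conjecture}[Jackson and Wormald~\cite{JacksonWormald}]
Let $d\geq 4$. Every $3$-connected graph with $n$ vertices and maximum degree at most $d$ has a cycle of length $\Omega(n^{\log_{d-1}2})$.
\end{conjecture}

The known lower bounds have the form $\Omega(n^{\log_b 2})$. Jackson and Wormald obtained $b=6d^2$, and Chen, Xu and Yu~\cite{ChenXuYu} obtained $b=2(d-1)^2+1$. Chen, Gao, Yu and Zang~\cite{CGYZ} reduced the base to $b=\max\{64,4d+1\}$, and $b=d$ was announced for $d\geq 50$ in~\cite{Gao}. The conjectured base $b=d-1$ is reached for $d\geq 425$ in Shan's dissertation~\cite{Shan}. We lower this threshold to $11$.

\begin{theorem}\label{thm:main}
Every $3$-connected graph with $n$ vertices and maximum degree at most $d$ has a cycle of length at least $\frac34 n^{\log_D 2}$, where $D=\max\{d-1,10\}$.
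\end{theorem}

For $4\leq d\leq 10$, Theorem~\ref{thm:main} improves the known exponent, but we do not settle the conjecture for these seven values.

Our proof resembles Schmidt's construction of Mondshein sequences~\cite{Schmidt}. He roots the desired structure at a vertex $r$ such that it passes through one edge at $r$ and avoids another neighbor of $r$. He then carries it along a construction sequence of the graph by replacing a constant number of paths per step. Here, the rooted structure is a cycle through two edges at $r$ that avoids a third one. The new ingredient is a dichotomy (Lemma~\ref{lem:side}): no vertex of a central block can be endangered both by a reduction at the first root edge and by a reduction at the second. One of the two reductions therefore preserves half of the weight of this block, and this is enough for an induction with the exact exponent.

Two devices are taken from earlier work. Measuring a path by a sum of powers of vertex weights is due to Chen and Yu~\cite{ChenYu}. Inductive statements in which avoiding a vertex with $t$ neighbors costs a factor of about $t$ in the weight appear in~\cite{ChenXuYu,CGYZ}.

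Section~\ref{sec:networks} states the rooted theorem and treats the case that contains the extremal graphs. Section~\ref{sec:replacement} proves our Path Replacement Lemma and completes the induction. Section~\ref{sec:applications} deduces Theorem~\ref{thm:main} and two further consequences.

\section{Preliminaries}
All graphs are finite and simple. We identify a vertex set with the subgraph it induces, and write $A+v$ and $A-v$ for adding and removing a vertex.

\begin{definition}
A \emph{fan} from a vertex $v$ to a vertex set $A$ consists of $|A|$ paths from $v$ to the vertices of $A$ that pairwise share only $v$. If $v\in A$, one of these paths has length zero.
\end{definition}

By Menger's theorem, $v\notin A$ has a fan to $A$ unless fewer than $|A|$ vertices different from $v$ meet all paths from $v$ to $A$. In a $2$-connected graph, every vertex has a fan to every set of two vertices.

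\begin{lemma}[Perfect~\cite{Perfect}]\label{lem:perfect}
The vertex sets to which a fixed vertex has a fan are the independent sets of a matroid.
\end{lemma}

We will also use the following standard fact.

\begin{lemma}\label{lem:components}
Let $A$ be a set of $k\in\{2,3\}$ vertices. Let $K$ be a component of the subgraph induced by the vertices outside $A$ that have no fan to $A$. Then $K$ has at most $k-1$ neighbors.
\end{lemma}
\begin{proof}
Otherwise, there is a tree whose leaves are $k$ neighbors of $K$ and whose other vertices form a non-empty subset of $K$. Since $k\leq 3$, this tree is a fan from some $v\in K$. Any set $Z\not\ni v$ of fewer than $k$ vertices misses one path of this fan. The endpoint of that path is in $A$ or has a fan to $A$, so $Z$ does not separate $v$ from $A$. Hence, $v$ has a fan to $A$, which is a contradiction.
\end{proof}

Throughout, $D\geq 10$ is an integer and $\gamma:=\log_D 2$, so that $D^{-\gamma}=1/2$. The function $a\mapsto a^\gamma$ is concave and subadditive. For $0<a\leq 1$, we have
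\[ a^\gamma\ \geq\ a^{\gamma_0}=2^{\log_{10}a},\qquad\text{where }\gamma_0:=\log_{10}2 . \]
Unless stated otherwise, our numerical lower bounds come from this inequality and thus hold for all $D\geq 10$.

\section{Rooting the Cycle}\label{sec:networks}
Suppose that $r$ has degree three and that we want a cycle through two of its edges. If we split $r$ into three vertices $x$, $y$ and $z$, this cycle becomes an $xy$-path. The third edge is avoided, but it still contributes to the connectivity. For the induction, we allow $x$ and $y$ to have larger degree.

\begin{definition}\label{def:network}
A \emph{network} is a graph $G$ with three distinct \emph{terminals} $x,y,z$ and a weight $w(v)\geq 0$ for every other (\emph{inner}) vertex $v$ such that
\begin{compactenum}
\item[1.] $G$ contains an $xy$-path,
\item[2.] $x$ and $y$ have degree at most $D$, and $z$ has degree at most one, and
\item[3.] inner vertices have degree at most $D+1$, and at most three if their weight is positive.
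\end{compactenum}
An inner vertex is \emph{linked} if it has a fan to $\{x,y,z\}$. Let $W(G)$ be the total weight of the linked vertices. The \emph{value} $\val(P)$ of a path $P$ is the sum of $w(v)^\gamma$ over its vertices other than its endpoints.
\end{definition}

\begin{theorem}\label{thm:network}
Every network $G$ has an $xy$-path of value at least $W(G)^\gamma$.
\end{theorem}

Equality is possible. Join $x$, $y$ and $z$ by a matching to the small side of $K_{3,D}$, and give weight $1/D$ to each vertex of the large side. Then no $xy$-path has value more than $2D^{-\gamma}=1$.

Until the end of Section~\ref{sec:replacement}, let $G$ be a counterexample to Theorem~\ref{thm:network} with as few inner vertices as possible. We scale the weights such that $W(G)=1$. Thus,
\begin{equation}\label{eq:counter}
\text{every $xy$-path of $G$ has value less than $1$.}\tag{$*$}
\end{equation}
We delete all edges between terminals and write $J$ for the subgraph induced by the inner vertices.

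\begin{lemma}
Every inner vertex is linked. In particular, $J$ is connected.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:components}, a component $K$ of unlinked inner vertices has at most two neighbors. Delete $K$ and, if it has two non-adjacent neighbors, join them by an edge. This increases no degree. Linked vertices stay linked, as at most one path of a fan passes through $K$. Every $xy$-path of the new network gives one of $G$ with at least the same value, which contradicts the choice of $G$. Finally, every linked vertex is connected in $J$ to the unique neighbor of $z$.
\end{proof}

We will apply Theorem~\ref{thm:network} inductively to networks that have fewer inner vertices than $G$. Their terminals are always listed such that the avoided one comes last. If an endpoint of the resulting path is a vertex of $J$, it will be an inner vertex of the final $xy$-path. By subadditivity, we may then count its weight both in $W$ and in the value.

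\paragraph{The center and its bundles:}
If $Z$ is a single vertex $u$ of $J$, the \emph{bundles} of $Z$ are the components of $J-u$; they are \emph{attached} at $u$. If $Z$ is a $2$-connected block of $J$ (with at least three vertices), the \emph{bundle attached at} $v\in Z$ is the union of all components of $J-v$ that do not meet $Z$, provided that there is such a component.

\begin{lemma}\label{lem:center}
There is a vertex or $2$-connected block $Z$ of $J$ all of whose bundles have weight at most $1/2$. Moreover, if $Z$ is a vertex of positive weight, it lies on no cycle of $J$.
\end{lemma}
\begin{proof}
Suppose that some vertex $u$ has only bundles of weight at most $1/2$. We take $Z=\{u\}$, unless $w(u)>0$ and $u$ lies on a cycle of $J$. In that case, we take the block containing this cycle. Since $u$ has degree three, each bundle of the block lies in one component of $J-u$.

Otherwise, $J-v$ has a component $H_v$ of weight more than $1/2$ for every $v$. Choose $v$ such that $H_v$ is minimal, and let $Z$ be the block that contains $v$ and meets $H_v$. For $v'\in Z-v$, we have $v\in H_{v'}$, as otherwise $H_{v'}\subsetneq H_v$. Hence, $Z-v'\subseteq H_{v'}$ for all $v'\in Z$. The block $Z$ is not an edge $vv'$, because $H_v$ and $H_{v'}$ would then be disjoint. So $Z$ is as desired.
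\end{proof}

We fix such a \emph{center} $Z$ and set $\mu:=w(Z)$. Let $u$ be the vertex at which every path from $z$ through $J$ first meets $Z$. At most one bundle contains the neighbor of $z$. If it exists, we denote it by $U$; it is attached at $u$. Note that $u$ has at most $D$ neighbors in $U$. This is clear unless $Z=\{u\}$ and $U$ is the only bundle, and then $w(u)\geq 1/2$, so that $u$ has degree three.

Let $F$ be a bundle attached at $v$. We define $\In(F)$ such that $\In(F)^\gamma$ is the largest value of an $xv$-path whose other vertices are in $F$, and set $\In(F):=0$ if there is no such path. We define $\Out(F)$ in the same way with $y$ in place of $x$.

The \emph{spine} $Q$ is the set of vertices of $U$ that have a fan to $\{u,z\}$ in $U+u+z$; it is empty if $U$ does not exist. The \emph{twigs} of a bundle $F$ are the components of $F-Q$. Every twig has exactly one neighbor in $J$ (by Lemma~\ref{lem:components} if $F=U$) and is not adjacent to $z$. Since its vertices are linked, they have fans to this neighbor, $x$ and $y$. Let $i(F)$ and $j(F)$ be the numbers of edges from $x$ and $y$, respectively, to the twigs of $F$. Let $i_0$ and $j_0$ be the numbers of edges from $x$ and $y$ to $Q$. Then
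\begin{equation}\label{eq:ports}
i_0+\sum_F i(F)\leq D\qquad\text{and}\qquad j_0+\sum_F j(F)\leq D.\tag{$**$}
\end{equation}

\begin{lemma}\label{lem:bundles}
Set $w_0(F):=w(F)$ for $F\neq U$. There is a splitting $w(U)=w_0(U)+c_x+c_y$ into non-negative numbers such that
\begin{compactenum}[(a)]
\item $w_0(F)\leq j(F)\,\In(F)$ and $w_0(F)\leq i(F)\,\Out(F)$ for every bundle $F$,
\item $c_x\leq \In(U)$ and $c_y\leq \Out(U)$, where $c_x=0$ if $i_0=0$ and $c_y=0$ if $j_0=0$, and
\item if $c_x+c_y>0$ and $i_0+j_0\leq D$, then either $i_0\geq 1$ and $c_x+c_y\leq \In(U)$, or $j_0\geq1$ and $c_x+c_y\leq\Out(U)$.
\end{compactenum}
If $U$ does not exist, we set $c_x:=c_y:=0$.
\end{lemma}
\begin{proof}
Let $P$ be the set of vertices of $Q$ that are adjacent to $x$, $y$ or a twig. We claim that every $v\in Q$ has a fan in $Q+u+z$ to $\{u,z,p\}$ for some $p\in P$. If $v\in P$, take $p=v$. Otherwise, stop the paths of a fan from $v$ to $\{x,y,z\}$ at their first vertices in $P+u+z$, and use Lemma~\ref{lem:perfect} to augment $\{u,z\}$. We assign $v$ to one of $x$, $y$ and the twigs that is adjacent to $p$. Let $c_x$ and $c_y$ be the weights assigned to $x$ and $y$.

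Induction for the network on $Q$ with terminals $x,u,z$ gives $c_x\leq\In(U)$, and $c_y\leq \Out(U)$ follows in the same way. If $i_0+j_0\leq D$, we may identify $x$ and $y$ to a single terminal. The resulting path has value at least $(c_x+c_y)^\gamma$ and starts with an edge at $x$ or at $y$. This proves~(b) and~(c).

For~(a), let $R$ be a twig of $F$ with neighbor $p\in J$ and with $j$ edges to $y$. Let $c_R$ be the weight assigned to $R$. One of the $j$ edges is used by the fans of vertices of total weight at least $w(R)/j$. Keeping only this edge at $y$, we apply induction to the network on $R$ with terminals $x,p,y$ and obtain an $xp$-path of value at least $(w(R)/j)^\gamma$. If $p\notin Q$, then $F$ is attached at $p$ and $c_R=0$. If $p\in Q$, induction for the network $Q+u+z$ with terminals $p,u,z$ extends our path to $u$ and adds at least $c_R^\gamma$ to its value. In both cases, $\In(F)\geq (w(R)+c_R)/j$ by subadditivity. Summing over all twigs of $F$ gives the first inequality of~(a), and the second one is symmetric.
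\end{proof}

The next lemma is the place where the exact base $D$ is needed.

\begin{lemma}\label{lem:pair}
If $\mu<1/2$, there are distinct bundles $F_1,F_2$ with $\In(F_1),\Out(F_2)>0$ and
\[\In(F_1)^\gamma+\Out(F_2)^\gamma\geq(1-2\mu)^\gamma.\]
\end{lemma}
\begin{proof}
There are at least two bundles. Hence, there is a twig, which implies $i_0,j_0\leq D-1$. After possibly exchanging $x$ and $y$, there is a $g\in\{0,1,2\}$ such that
\[ c_x+c_y\leq g\,\In(U),\qquad g+\sum_F i(F)\leq D,\qquad g+\sum_F j(F)\leq D+1 .\]
Indeed, take $g=0$ if $c_x+c_y=0$. Otherwise, take $g=2$ and use Lemma~\ref{lem:bundles}(b) if $i_0,j_0\geq2$. In the remaining case, $i_0+j_0\leq D$, so we can take $g=1$ by Lemma~\ref{lem:bundles}(c).

Set $g(U):=g$ and $g(F):=0$ for $F\neq U$. Set $w'(F):=w(F)$, except that, if one bundle outweighs all others together, we lower its number $w'$ to their total weight. Then $\Omega:=\sum_F w'(F)\geq 1-2\mu$, and every bundle satisfies $w'(F)\leq\Omega/2$ as well as
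\[ \text{(I)}\quad w'(F)\leq i(F)\,\Out(F)+g(F)\,\In(F),\qquad\qquad \text{(II)}\quad w'(F)\leq (j(F)+g(F))\,\In(F).\]
Among the bundles with $w'(F)>0$, choose $F$ such that $\rho:=w'(F)/k$ is largest, where $k:=i(F)+g(F)$. Then $\rho\geq\Omega/D$ and thus $1\leq k\leq D/2$. Let $\tau:=(\Omega-w'(F))/(D-k)>0$. Summing~(I) over the other bundles shows that
\begin{center}
(III)\quad some $F'\neq F$ has $\Out(F')\geq\tau$, or $F\neq U$ and $\In(U)\geq\tau$.
\end{center}
We claim that some $F'\neq F$ satisfies $\In(F)\geq\rho$ and $\Out(F')\geq\tau$, or $\Out(F)\geq\rho$ and $\In(F')\geq\tau$.

If $j(F)\leq i(F)$, then $\In(F)\geq\rho$ by~(II). If, in addition, $F\neq U$, then $\Out(F)\geq\rho$ by~(I). So~(III) gives the claim. If $j(F)>i(F)$, the coefficients in~(II) of the other bundles sum to at most $D+1-j(F)-g(F)\leq D-k$. Hence, $\In(F')\geq\tau$ for some $F'\neq F$, and we are done if $\Out(F)\geq\rho$. Otherwise, (I) implies $F=U$ and $\In(F)\geq\rho$, and~(III) gives the claim again.

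It remains to show $\rho^\gamma+\tau^\gamma\geq\Omega^\gamma$. For fixed $k$, the left side is concave in $w'(F)\in[k\Omega/D,\Omega/2]$. At the left end of this interval, it equals $2(\Omega/D)^\gamma=\Omega^\gamma$. At the right end, it equals $(\Omega/2)^\gamma(k^{-\gamma}+(D-k)^{-\gamma})$, which is at least $2(\Omega/D)^\gamma$ by the convexity of $k\mapsto k^{-\gamma}$.
\end{proof}

If $Z$ is a block, let $S$ be the set of vertices of $Z-u$ that are adjacent to $x$ or have a bundle attached. Define $T$ likewise with $y$ in place of $x$. Every $s\in S$ is joined to $x$ by an edge or by a path through its own bundle, and the same holds for $T$ and $y$. We call these paths \emph{connectors}. In particular, $|S|,|T|\leq D$.

\begin{observation}\label{obs:fans}
If $Z$ is a block, every $v\in Z$ has a fan in $Z$ to $\{u,s,t\}$ for some distinct $s\in S$ and $t\in T$.
\end{observation}
\begin{proof}
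For $v\neq u$, the paths of a fan from $v$ to $x$, $y$ and $z$ leave $Z$ at vertices $s\in S$, $t\in T$ and $u$. Here, $s\neq t$ unless $s=t=v$. As $|Z|\geq3$, it follows that $S$ and $T$ are non-empty and $|S\cup T|\geq2$. The remaining cases $v=u$ and $v\in S\cap T$ now follow from $2$-connectivity.
\end{proof}

\begin{lemma}\label{lem:heavy}
The center $Z$ is a block and $\mu>1/3$.
\end{lemma}
\begin{proof}
Assume $\mu\leq1/3$, and let the bundles of Lemma~\ref{lem:pair} be attached at $v_1$ and $v_2$. We claim that $Z$ contains a $v_1v_2$-path that contributes at least $(\mu/(2D))^\gamma$, including its endpoints. This is trivial if $Z$ is a vertex. If $Z$ is a block, Observation~\ref{obs:fans} and Lemma~\ref{lem:perfect} show that every vertex of $Z$ has a fan to $\{v_1,v_2,v_3\}$ for one of fewer than $2D$ vertices $v_3\in (S\cup T)+u$. Choose the vertex $v_3$ that serves the largest weight, join it to a new avoided terminal, and apply induction. In total, we obtain an $xy$-path of value at least $(1-2\mu)^\gamma+\frac12(\mu/2)^\gamma$. This concave function equals $1$ for $\mu=0$ and exceeds $0.718+0.291$ for $\mu=1/3$, which contradicts~\eqref{eq:counter}.

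Now assume $\mu>1/3$ and $Z=\{u\}$. Then $u$ has degree three and lies on no cycle of $J$, so every bundle meets exactly one path of a fan from $u$ to $\{x,y,z\}$. Let $F_x$, $F_y$ and $U$ be the corresponding bundles, as far as they exist. By Lemma~\ref{lem:bundles} and~\eqref{eq:ports}, one of $\In(F_x)$, $\Out(F_y)$, $\In(U)$ and $\Out(U)$ is at least $(1-\mu)/(2D+2)\geq(1-\mu)/(3D)$. Completing the corresponding path with a path of the fan gives value at least $\mu^\gamma+\frac12((1-\mu)/3)^\gamma$; for $\mu=1$, the fan itself gives this value. This concave function exceeds $0.718+0.317$ for $\mu=1/3$ and equals $1$ for $\mu=1$, which again contradicts~\eqref{eq:counter}.
\end{proof}

\section{Constructing a Heavy Path}\label{sec:replacement}
From now on, $Z$ is a block of weight $\mu>1/3$. We will commit to one way of entering $Z$ from $x$ and discard all other edges at $x$. Some vertices cease to be linked by this, and the first part of the path has to pay for them. Let
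\[ c:=c_y\qquad\text{and}\qquad \omega:=c_x+\sum_F w_0(F),\qquad\text{so that }\mu+\omega+c=1 .\]

\begin{lemma}[Path Replacement Lemma]\label{lem:replacement}
After possibly exchanging $x$ and $y$, there are numbers $0\leq\ell\leq m$ with $\ell+m=\mu$ for which the following holds. Let $a:=\omega/(D+1)$ and $\varphi:=\max\{0,c^\gamma-a^\gamma\}^{1/\gamma}$. Let $k:=D$ if $\omega=0$, and $k:=D-1$ otherwise. Then $G$ has $xy$-paths of values at least
\begin{align}
&\Big(\frac{\ell}{k(D-1)}\Big)^\gamma+(m+c)^\gamma &&\text{if }\ell>0,\label{eq:one}\\
&a^\gamma+(m+\varphi)^\gamma,\label{eq:two}\\
&c^\gamma+\max\{\ell,\mu/D\}^\gamma &&\text{if }c>0.\label{eq:three}
\end{align}
\end{lemma}

We first decide whether to exchange $x$ and $y$, then locate the vertices that may be lost, and then describe the three replacements. Afterward, we show that one of the three values is at least $1$.

\paragraph{Choosing a side:}
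For $s\in S$, let $M_s$ be the set of vertices that have a fan in $Z$ to $\{u,s,t\}$ for some $t\in T-s$. For $t\in T$, let $N_t$ be the set of vertices that have such a fan for some $s\in S-t$. The vertices that are endangered by the choice of $s$ and of $t$, respectively, form the sets
\[ X:=Z-\bigcap_{s\in S}M_s\qquad\text{and}\qquad Y:=Z-\bigcap_{t\in T}N_t .\]

\begin{lemma}\label{lem:side}
$X\cap Y=\emptyset$.
\end{lemma}
\begin{proof}
Fix $v\in Z$ and consider its matroid of fans in $Z$, in which all sets of two vertices are independent. For $p,q\in Z-u$, write $p\sim q$ if $p=q$ or $\{u,p,q\}$ is dependent. This is the relation of being parallel after contracting $u$, and thus an equivalence relation. If $v\in X\cap Y$, some $s\in S$ is equivalent to all of $T$, and some $t\in T$ is equivalent to all of $S$. Then all vertices of $S\cup T$ are equivalent, which contradicts Observation~\ref{obs:fans}.
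\end{proof}

By symmetry, we may therefore assume $w(X)\leq\mu/2$. In particular, no $M_s$ is empty, so $T-s\neq\emptyset$ for every $s\in S$. By $2$-connectivity, $M_s$ then contains $s$, $u$ and all of $T$.

If $\omega>0$, Lemma~\ref{lem:bundles} and~\eqref{eq:ports} give a bundle $F^*$ with $\In(F^*)\geq a$. If $F^*$ is attached at a vertex of $S$, let $s_0$ be this vertex. If $F^*$ is attached at $u$ or if $\omega=0$, let $s_0\in S$ be arbitrary.

\paragraph{Cells and poles:}
For $s\in S$, an \emph{$s$-cell} is a component $K$ of $Z-M_s$. Add three vertices to $Z$ that are adjacent to $s$, to $T-s$ and to $u$, respectively. Lemma~\ref{lem:components} for these three vertices and $2$-connectivity show that $K$ has exactly two neighbors $p,q$ in $Z$; we call them the \emph{poles} of $K$. Since $K$ avoids $T+u$ and its vertices are linked, the neighbors of $K$ in $G$ are exactly $x$, $p$ and $q$. Hence, $K$ meets $S-T$, and every vertex of $K$ has a fan to $\{x,p,q\}$.

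Each pole has at least two edges in $G$ that do not lead into $K$. To see this, consider its fan to $\{u,s,t\}$. At most one path of this fan enters $K$, as it has to leave through the other pole. Moreover, if a path has length zero, the pole has an edge that leaves $Z$. Thus, a pole has at most $D-1$ neighbors in $K$, and exactly one if its weight is positive.

We now define $\ell$ and $m$. If $M_{s_0}=Z$, set $M:=Z$. Otherwise, let $K_1$ be a heaviest $s_0$-cell, choose $s_1\in K_1\cap S$ and set $M:=M_{s_0}\cap M_{s_1}$. In both cases, let $m:=w(M)$ and $\ell:=\mu-m$. Since $Z-M\subseteq X$, we have $\ell\leq w(X)\leq m$.

Suppose $\ell>0$. A vertex $v\in M_{s_0}-M_{s_1}$ lies in an $s_1$-cell. In its fan to $\{u,s_0,t\}$, the paths to $u$ and $t$ occupy both poles, so this cell contains $s_0$. Hence, $Z-M$ is covered by the $s_0$-cells and by the $s_1$-cell $K_0$ containing $s_0$, if there is one. Every $s_0$-cell contains its own vertex of $S-T-s_0$, and $s_0\in S-T$ if $K_0$ exists. So there are at most $|S-T|$ cells in this cover. All vertices of $S-T$ are adjacent to $x$, and $x$ has an edge into a bundle if $\omega>0$. Thus, $|S-T|\leq k$. Let $K$ be the heavier one of $K_0$ and $K_1$. Then $w(K)\geq\ell/k$, and $K$ contains a vertex $s^*\in\{s_0,s_1\}$ and is disjoint from $M$.

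\paragraph{Replacing the path:}
In each case below, we build a smaller network from $Z$ and modify the path obtained by induction. Every new edge at a vertex of $Z$ substitutes a deleted edge at that vertex, so the degrees of inner vertices do not increase. If a vertex of $Z$ becomes a terminal, it has lost an edge and has degree at most $D$. If the path uses a new edge $ty$ with $t\in T$ or $xs$ with $s\in S$, we replace this edge with its connector.

We represent the weight $c$ by a single vertex. To \emph{anchor $z$ at $v$ with weight $\psi$} means to add the edge $vz$ and, if $\psi>0$, to subdivide it with a vertex $r$ of weight $\psi$ and add the edge $ry$. The latter is an edge-vertex-addition in the terminology of~\cite{Schmidt}. We use $\psi>0$ only if $c>0$. Then $j_0\geq 1$, so $y$ has an edge to spare, and deleting $U$ compensates for the new vertex.

\medskip
\begin{compactenum}[(1)]
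\item \emph{Entering through the cell $K$} \hfill $\triangleright$ $\ell>0$\\
Take $Z-K$, join a new terminal $x'$ to both poles of $K$, join $y$ to $T$, and anchor $z$ at $u$ with weight $c$. If $r$ exists, it is linked, since $Z-K$ contains a path from $u$ to a pole.

Every $v\in M$ of positive weight is linked as well. Indeed, consider its fan to $\{u,s^*,t\}$. If $v$ is not a pole, the path to $s^*$ occupies a pole. If $v$ is a pole, this path occupies the other pole or the only edge from $v$ into $K$. In both cases, no other path can traverse $K$, and we redirect the path to $s^*$ to $x'$ when it is about to enter $K$.

By induction, there is an $x'y$-path of value at least $(m+c)^\gamma$. Let $p$ be its second vertex and $q$ be the other pole. At most $D-1$ edges join $q$ to $K$, and we keep the one that is used by fans of the largest total weight. Induction for the network on $K$ with terminals $x,p,q$ gives an $xp$-path of value at least $(w(K)/(D-1))^\gamma$. We replace the edge $x'p$ with this path. If our path ends with $u,r,y$, we replace this part with a path through $U$ of value $\Out(U)^\gamma\geq c^\gamma$. This gives~\eqref{eq:one}.

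\smallskip
\item \emph{Entering through a bundle}
\begin{compactenum}[(a)]
\item $\omega=0$, or $F^*$ is attached at $s_0$\\
Take $Z$ with terminals $s_0,y,z$, join $y$ to $T-s_0$, and anchor $z$ at $u$ with weight $c$. All vertices of $M_{s_0}-s_0$ are linked, and so is $r$ if it exists. Counting the weight of $s_0$, we obtain an $s_0y$-path of value at least $(m+c)^\gamma$. We replace $u,r,y$ as before and prepend an $xs_0$-path through $F^*$ of value at least $a^\gamma$ (the connector if $\omega=0$). Since $c\geq\varphi$, this gives~\eqref{eq:two}.

\item $\omega>0$ and $F^*$ is attached at $u$\\
Take $Z$ with terminals $u,y,z$, join $y$ to $T-s_0$, and anchor $z$ at $s_0$ with weight $\varphi$. All vertices of $M_{s_0}-u$ are linked, and so is $r$ if it exists. Counting the weight of $u$, we obtain a $uy$-path of value at least $(m+\varphi)^\gamma$. If it avoids $r$, we prepend an $xu$-path through $F^*$ of value at least $a^\gamma$. Otherwise, it ends with $s_0,r,y$, and we use it in the opposite direction: We go from $x$ to $s_0$ along the connector, follow the path back to $u$, and leave through $U$ to $y$. This loses $\varphi^\gamma=c^\gamma-a^\gamma$ and gains at least $c^\gamma$. Both outcomes give~\eqref{eq:two}.
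\end{compactenum}

\smallskip
\item \emph{Leaving through $U$} \hfill $\triangleright$ $c>0$\\
Choose $t\in T$ such that $w(N_t)$ is largest. Observation~\ref{obs:fans} gives $w(N_t)\geq\mu/D$. Lemma~\ref{lem:side} gives $X\subseteq N_t$ and thus $w(N_t)\geq\ell$. Take $Z$ with terminals $x,u,z$, join $x$ to $S-t$, and join $z$ to $t$. Counting the weight of $u$, induction yields an $xu$-path of value at least $w(N_t)^\gamma$. Appending a $uy$-path through $U$ of value at least $c^\gamma$ gives~\eqref{eq:three}.
\end{compactenum}
\medskip
This proves the Path Replacement Lemma.

\paragraph{Comparing the values:}
By~\eqref{eq:counter}, the values~\eqref{eq:one}--\eqref{eq:three} are less than $1$ whenever they apply. We derive a contradiction in five steps. Recall that $m+\ell+\omega+c=1$, $m\geq\ell$ and $\mu=m+\ell>1/3$.

\smallskip\noindent\emph{Step 1: $c<1/3$.} Otherwise, \eqref{eq:three} is at least $\frac32(1/3)^\gamma>1$.

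\smallskip\noindent\emph{Step 2: $2m\geq0.945-\omega$.} This is equivalent to $2\ell+c\leq\mu+0.055$, which is clear for $c\leq0.055$. For larger $c$, \eqref{eq:three} gives $\ell<h(c):=(1-c^{\gamma_0})^{1/\gamma_0}$. The function $h$ is convex, $h(0.055)<1/6$ and $h(1/3)<0.02$. Hence, $2h(c)+c<1/3+0.055$ on $[0.055,1/3]$, and the claim follows.

\smallskip\noindent\emph{Step 3: $\omega<0.08$.} As $D+1\leq1.1D$, \eqref{eq:two} is at least $\frac12(\omega/1.1)^\gamma+m^\gamma$. For $\omega\geq0.61$, this exceeds $0.4186+0.5831>1$, since $m>1/6$. For $0.08\leq\omega\leq0.61$, Step~2 bounds it from below by the concave function
\[ \tfrac12(\omega/1.1)^\gamma+\big((0.945-\omega)/2\big)^\gamma .\]
This function exceeds $0.227+0.776>1$ for $\omega=0.08$ and $0.4186+0.5831>1$ for $\omega=0.61$.

\smallskip\noindent\emph{Step 4: $\ell<1/4$.} Let $\eta:=(k(D-1))^{-\gamma}\geq1/4$. Then~\eqref{eq:one} equals $\eta\ell^\gamma+(1-\omega-\ell)^\gamma$. This is concave in $\ell$, and $\ell\leq(1-\omega)/2$, so it suffices to show that it exceeds $1$ at both ends of $[1/4,(1-\omega)/2]$. At the left end, it is at least $\frac14(1/4)^\gamma+0.67^\gamma>0.164+0.886$. At the right end, it equals $(1+\eta)((1-\omega)/2)^\gamma$. If $\omega=0$, this exceeds $1.25\cdot0.811>1$. If $\omega>0$, it is at least $(1+(D-1)^{-2\gamma})\cdot0.46^\gamma$. Using the actual value of $\gamma$, this exceeds
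\[ 1.266\cdot0.791\ \text{ for }D=10,\qquad 1.264\cdot0.798\ \text{ for }D=11,\qquad 1.25\cdot0.805\ \text{ for }D\geq12,\]
and all three products are greater than $1$.

\smallskip\noindent\emph{Step 5: The contradiction.} Let $\lambda:=\ell+\omega<0.33$, so that $m+c=1-\lambda$. For $c>0$, \eqref{eq:three} is at least $c^\gamma+\frac12(0.92-c)^\gamma$. This concave function exceeds $0.541+0.465$ for $c=0.13$ and $0.718+0.425$ for $c=1/3$. Hence, $c<0.13$ and $c/(m+c)<1/5$.

Regard~\eqref{eq:two} as a function of the variable $a^\gamma$. It equals $(m+c)^\gamma$ at zero, and its derivative is
\[ 1-\Big(\frac{\varphi}{m+\varphi}\Big)^{1-\gamma}\ \geq\ 1-5^{\gamma_0-1}\ >\ \frac23 .\]
Thus, \eqref{eq:two} is at least $\frac23a^\gamma+(1-\lambda)^\gamma$. Moreover, one of $a$ and $\ell/(k(D-1))$ is at least $\lambda/D^2$. This is clear for $\omega=0$ and follows from $(D-1)^2+(D+1)\leq D^2$ otherwise. So~\eqref{eq:one} or~\eqref{eq:two} gives a path of value at least
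\[ \tfrac16\lambda^\gamma+(1-\lambda)^\gamma .\]
This concave function equals $1$ for $\lambda=0$ and exceeds $0.119+0.885>1$ for $\lambda=1/3$. This contradicts~\eqref{eq:counter} and completes the proof of Theorem~\ref{thm:network}.\qed

\section{Applications}\label{sec:applications}
Let $G$ be a $3$-connected graph with $n$ vertices and maximum degree at most $d$. Let $D:=\max\{d-1,10\}$ and $\gamma:=\log_D2$.

\paragraph{Application 1:} Cycles Through Prescribed Vertices\\
Let $A$ be a set of vertices of degree three in $G$, let $r\in A$, and fix two edges at $r$. Split $r$ into three terminals of degree one such that $x$ and $y$ receive the fixed edges. Every other vertex has three internally disjoint paths to $r$ in $G$ and is therefore linked. Give weight one to the vertices of $A-r$ and weight zero to all others. By Theorem~\ref{thm:network}, $G$ has a cycle through the two fixed edges that contains at least $1+(|A|-1)^\gamma\geq|A|^\gamma$ vertices of $A$.

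\paragraph{Application 2:} The Jackson--Wormald Conjecture\\
Delete edges of $G$ as long as it stays $3$-connected. Every minimally $3$-connected graph on $n$ vertices has at least $(2n+6)/5$ vertices of degree three~\cite{Halin,Mader}. Application~1 thus gives a cycle of length at least $(2n/5)^\gamma\geq\frac34n^\gamma$. This proves Theorem~\ref{thm:main}, and hence the conjecture for every $d\geq11$.

For $4\leq d\leq10$, we obtain the exponent $\log_{10}2>0.301$. The assumption $D\geq10$ is needed only for the numerical estimates in Lemma~\ref{lem:heavy} and in Steps~1--5. All structural statements, including the tight Lemma~\ref{lem:pair}, require just $D\geq3$.

\paragraph{Application 3:} Shortness Exponents\\
The \emph{shortness exponent} of a graph class is the limit inferior of $\log L/\log n$ over its graphs, where $L$ is the length of a longest cycle. We recall the construction of Jackson and Wormald~\cite{JacksonWormald}. Start with $K_{3,d}$. In each of $h$ rounds, replace every vertex of degree three with a copy of $K_{3,d-1}$, matching its three edges to the side of size three. The result is $3$-connected and has maximum degree $d$ and $\Theta((d-1)^h)$ vertices. A cycle that enters a copy from outside passes through it only once and meets at most two of its $d-1$ parts. Hence, all cycles have length $O(2^h)$. Together with Theorem~\ref{thm:main}, the $3$-connected graphs of maximum degree at most $d$ have shortness exponent exactly $\log_{d-1}2$ for every $d\geq11$.

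For odd $d$, these graphs can be made $d$-regular. Delete from $K_{d+2}$ the edges of a triangle and a perfect matching of the other $d-1$ vertices. Replace every remaining vertex of degree three with this graph, matching its three edges to the vertices of the deleted triangle. This preserves $3$-connectivity and changes $n$ and $L$ by at most a factor of $d+2$. We conclude that the $3$-connected $d$-regular graphs have shortness exponent exactly $\log_{d-1}2$ for every odd $d\geq11$.

\end{document}
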